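# Exact magneto-optics of pinned type-II superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theories of the optical response of the mixed state rely on models of vortex motion, and they disagree about which circular polarization pinning causes to be absorbed. We derive the conductivity from the many-body Hamiltonian of a parabolic band, for any interaction, pinning potential and temperature. It is the undamped formula of Choi, Lihn, Drew and Hsu dressed by one passive function, with parameters given by equilibrium averages. The undressed formula is extremal: it has the largest possible superfluid weight and the least possible absorption in each polarization. We also prove that the dichroism of the dissipation must change sign. The reversed part has a minimum strength and extends at least to the frequency $3\omega_c/(\lambda^2/\lambda_L^2-1)$, where $\lambda$ is the penetration depth in the mixed state and $\lambda_L$ is the London value.

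PACS numbers: 74.25.Nf, 74.60.Ge, 74.25.Gz, 76.40.+b

&nbsp;

Pinning lets a type-II superconductor carry a supercurrent in a magnetic field, and it also shapes the optical spectrum. Without it, Kohn's theorem [1] places all the oscillator strength of a parabolic band at the cyclotron frequency $\omega_c=eB/mc$. The classic models of vortex motion [2] lack this property. Choi, Lihn, Drew and Hsu (CLDH) [3], building on work of Hsu [4], proposed a conductivity that has it,

$$
\sigma_\pm=\frac{iD}{\omega}\,
\frac{\omega(\omega\mp\bar\Omega)-(1-\Phi)(\alpha^2-i\omega/\tau_v)}
{(\omega\mp\bar\Omega)(\omega\pm\omega_c)-(\alpha^2-i\omega/\tau_v)} .
\tag{1}
$$

Here $D=ne^2/m$, $\alpha$ is a pinning frequency, $1/\tau_v$ is a damping rate, $\Omega_0$ is a core frequency, $\Phi=\omega_c/\Omega_0$ and $\bar\Omega=(1-\Phi)\Omega_0$. The lower sign is the cyclotron active mode and the upper sign the inactive mode.

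Equation (1) described the infrared optical activity of YBa$_2$Cu$_3$O$_7$, but it left several questions open. It assumed the clean limit, isolated vortices and harmonic pinning. The factor $1-\Phi$ was inserted by hand to keep the absorption positive. The measured core resonance was stronger than predicted. Finally, Eq. (1) puts that resonance in the inactive mode, whereas calculations for a static vortex [5] put it in the active mode.

Later work refined the description of the vortex. Lihn and Drew [6] treated it as a composite object, and Kopnin and Vinokur [7] derived its dynamics from a kinetic equation. Koulakov and Larkin [8] included impurities in the core, and Atkinson and MacDonald [9] solved the Bogoliubov–de Gennes equations numerically. Current analyses of terahertz dichroism [10,11] rest on the kinetic theory, with pinning represented by a spring. All of these are model or mean-field calculations. The exact constraints in use are low-order sum rules [12,13], which can be met with no absorption at all in the inactive mode.

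Here we obtain the exact form of the conductivity and settle the polarization question. Our tools, continued fractions and the classical moment problem, are standard [14,15]. To our knowledge, the use of Eqs. (7) and (8) below in the mixed state, and the results drawn from them, are new.

We set $\hbar=1$ and consider $N$ carriers in a periodic box in two or three dimensions, with

$$
H=\sum_j\frac{\boldsymbol\pi_j^2}{2m}+U+V,\qquad [\pi_{jx},\pi_{jy}]=im\omega_c ,\qquad \omega_c>0 .
\tag{2}
$$

The field is uniform, as in Ref. [3]. The interaction $U$ is any smooth function of coordinates and spins that is unchanged by a common translation. The pinning energy $V(\mathbf r_1,\dots,\mathbf r_N)$ is any smooth, real, spin-independent function. It may describe impurities, extended defects or local changes of the pairing interaction. The total pinning force is $\mathbf F=-\sum_j\nabla_jV$.

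Let $g_a$ be the Gibbs weight of the eigenstate of energy $E_a$, and let $P=(2Nm)^{-1/2}\sum_j(\pi_{jx}-i\pi_{jy})$. For $\mathrm{Im}\,z>0$ the Kubo formula reads

$$
\sigma_-(z)=iD\,G(z),\qquad \sigma_+(z)=\sigma_-(-z^*)^*,\qquad G(z)=\int\frac{dp(\nu)}{z-\nu},
\tag{3}
$$

$$
\frac{dp}{d\nu}=f\,\delta(\nu)+\sum_{E_a\ne E_b}\frac{g_a-g_b}{E_b-E_a}\,|P_{ba}|^2\,\delta(\nu-E_b+E_a),
\tag{4}
$$

with $f$ fixed by $\int dp=1$. Positive $\nu$ describes absorption in the active mode, and negative $\nu$ absorption in the inactive mode. Without rotational symmetry, $\sigma_\pm$ are the diagonal elements in the circular basis.

The superfluid weight is $f=\lambda_L^2/\lambda^2$, where $\lambda_L^2=c^2/4\pi D$. By a pinned superconductor we mean an equilibrium state with $f>0$. This is our only assumption about the state, and it makes $p$ a probability distribution.

The theory rests on four exact equations,

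$$
\int\nu\,dp=\omega_c ,
\tag{5}
$$

$$
\int\nu(\nu-\omega_c)\,dp=s\equiv-\frac1{2Nm}\sum_j\langle\partial_{jx}F_x+\partial_{jy}F_y\rangle ,
\tag{6}
$$

$$
\int\nu(\nu-\omega_c)^2\,dp=0 ,
\tag{7}
$$

$$
\int\nu^2(\nu-\omega_c)^2\,dp=t\equiv\frac1{2Nm^2}\sum_j\langle|\nabla_jF_x|^2+|\nabla_jF_y|^2\rangle .
\tag{8}
$$

To derive them, write $\mathcal LA=[H,A]$. For real polynomials $u$ and $v$, Eq. (4) gives

$$
\int\nu\,u(\nu)v(\nu)\,dp=\big\langle[(u(\mathcal L)P)^\dagger,\,v(\mathcal L)P]\big\rangle .
$$

Since $U$ commutes with $P$,

$$
Q\equiv(\mathcal L-\omega_c)P=[V,P]=-i\,(F_x-iF_y)/\sqrt{2Nm}.
$$

Equation (5) is the commutator $[P^\dagger,P]=\omega_c$ and is the known first-moment Hall sum rule [13]. Equation (6) is $\langle[P^\dagger,Q]\rangle$, evaluated with $[\boldsymbol\pi_j,Q]=-i\nabla_jQ$. It is Hopfield's sum rule [16] in a magnetic field.

Equation (7) is $\langle[Q^\dagger,Q]\rangle$. It vanishes because $F_x$ and $F_y$ are functions of position and therefore commute. In terms of measured quantities,

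$$
\int_0^\infty\omega(\omega-\omega_c)^2\,\mathrm{Re}\,\sigma_-\,d\omega=\int_0^\infty\omega(\omega+\omega_c)^2\,\mathrm{Re}\,\sigma_+\,d\omega .
$$

Equation (8) is $\langle[Q^\dagger,[H,Q]]\rangle$. Only the kinetic energy fails to commute with $Q$, so the double commutator equals $\sum_j|\nabla_jQ|^2/m$.

These equations also apply to macroscopic samples. In a finite box $f\ge0$ when the boundary phases minimize the free energy, because $f$ is at least the static phase stiffness in units of $D$ [17]. Suppose $s$ and $t$ have finite limits, as they do along a subsequence for a one-body potential of bounded curvature. The fourth moment of $p$ is then bounded, so Eqs. (5)–(7) hold for any limiting spectrum. Equation (8) holds too unless part of that moment escapes to infinite frequency. In that case $t$ is to be read as the smaller value of its left side. Everything below uses only Eqs. (5)–(8) and $f>0$.

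We now define

$$
\alpha^2=\frac ts,\qquad \Phi=\frac{s^2}{t},\qquad \Omega_0=\frac{\omega_c}{\Phi},\qquad \bar\Omega=(1-\Phi)\Omega_0 .
\tag{9}
$$

The variance of $\nu$ is $s\ge f\omega_c^2>0$, and the variance of $\nu(\nu-\omega_c)$ is $t-s^2\ge fs^2>0$. Hence $0<\Phi<1$. The exact conductivity of a pinned superconductor is

$$
\boxed{\;
\sigma_\pm=\frac{iD}{\omega}\,
\frac{\omega R_\pm-(1-\Phi)\alpha^2}{(\omega\pm\omega_c)R_\pm-\alpha^2(1+\Phi\Lambda_\pm)},
\qquad R_\pm=\omega(1+\Lambda_\pm)\mp\bar\Omega .\;}
\tag{10}
$$

Here $\Lambda_-(z)=\Lambda(z)$ and $\Lambda_+(z)=\Lambda(-z^*)^*$. The function $\Lambda$ is analytic in the upper half plane and passive, meaning $\mathrm{Im}[z\Lambda(z)]\ge0$. Along the imaginary axis it vanishes at infinity and has a finite limit $\Lambda(0)\ge0$ at the origin. Setting $\Lambda=0$ gives Eq. (1) with $1/\tau_v=0$, including every factor of $1-\Phi$.

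The proof uses a classical fact [15]. Let $G$ be the transform, as in Eq. (3), of a probability distribution with mean $a$, variance $b>0$ and finite moments through order $2k$. Then $1/G=z-a-bG_1$, where $G_1$ is the transform of a probability distribution with finite moments through order $2k-2$. These moments can be read from the expansion at large imaginary $z$.

In our case

$$
1/G=z-\omega_c-sG_1 ,
\tag{11}
$$

or $sG_1G=(z-\omega_c)G-1$. Equations (5)–(8) give

$$
G=\frac1z+\frac{\omega_c}{z^2}+\frac{\omega_c^2+s}{z^3}+\dots,\qquad
(z-\omega_c)G-1=\frac s{z^2}+\frac{\omega_cs}{z^3}+\frac{t+\omega_c^2s}{z^4}+\dots
$$

Dividing, we find $G_1=z^{-1}+(t/s-s)z^{-3}+\dots$. The distribution behind $G_1$ thus has mean zero and variance $(1-\Phi)\alpha^2$. A second application of the same fact yields

$$
\frac1{G}=z-\omega_c-\cfrac{\Phi\alpha^2}{z-(1-\Phi)\alpha^2/R(z)} ,
\tag{12}
$$

where $1/R$ is again the transform of a probability distribution. It follows that $R/z\to1$ at $i\infty$. The Cauchy–Schwarz inequality gives $-\mathrm{Im}(1/R)\ge\mathrm{Im}\,z/|R|^2$, so $\mathrm{Im}\,R\ge\mathrm{Im}\,z$.

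Superconductivity enters next. As $z\to i0$ we have $zG\to f>0$, so $1/G\to0$. Equation (12) then forces $R\to(1-\Phi)\omega_c/\Phi=\bar\Omega$. Define $\Lambda$ by $R=\bar\Omega+z(1+\Lambda)$. It is passive and vanishes at $i\infty$. Substituting in Eq. (12) and using $\Phi\bar\Omega=(1-\Phi)\omega_c$ gives Eq. (10). The existence of $\lim zG=f$ shows that $\Lambda(0)$ exists and is real, and passivity makes it nonnegative. This completes the proof.

The steps are reversible. Every $\Lambda$ with the stated properties gives a positive spectrum with $f>0$ that obeys Eqs. (5)–(8). An example is the relaxing term $\Lambda(0)/(1-i\omega\tau)$.

The parameters have a simple meaning. For a one-body potential $V=\sum_jv(\mathbf r_j)$, let an overbar denote the average over the equilibrium density. Then

$$
\alpha^2=\frac{\overline{|\nabla\partial_xv|^2+|\nabla\partial_yv|^2}}{m\,\overline{\nabla_\perp^2v}},\qquad
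\Phi=\frac{\big(\overline{\nabla_\perp^2v}\big)^2}{2\,\overline{|\nabla\partial_xv|^2+|\nabla\partial_yv|^2}} .
\tag{13}
$$

The interaction and the temperature enter only through that density. If some carriers sit in identical harmonic wells and the rest feel no curvature, $\alpha$ is the well frequency and $\Phi$ is the trapped fraction.

For identical, well separated pins, one per vortex, $s$ and $t$ are proportional to $B$. Then $\Phi\propto B$ while $\alpha$ and $\Omega_0$ are independent of field, as CLDH assumed. In general, however, $\Omega_0$ is a spectral average and need not equal the spacing of the core levels.

Equation (10) has several consequences that do not require knowledge of $\Lambda$. Its zero-frequency limit is

$$
\frac{\lambda^2}{\lambda_L^2}=\frac1f=\frac{1+\Phi\Lambda(0)}{1-\Phi}+\frac{\omega_c^2}{\Phi\alpha^2},
\qquad\text{so}\qquad
f\le f_0\equiv\frac{(1-\Phi)\alpha^2}{\alpha^2+\omega_c\bar\Omega}.
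\tag{14}
$$

The value $f_0$ is the delta-function weight of Ref. [3], which is therefore a rigorous upper bound. The first term of $1/f$ is a backflow correction of the kind known at zero field [18]. The second is the Campbell term [19] for vortices that cannot relax about the pins.

The undamped CLDH spectrum $p_0$ is extremal for the absorption as well. Besides the weight $f_0$ at zero, it has an active line at $\nu_-=\omega_c+\delta$ and an inactive line at $-\nu_+=-(\bar\Omega+\delta)$, where $\delta>0$ solves $\delta(\delta+\Omega_0)=\alpha^2$. The residues of Eq. (10) at $\Lambda=0$ give their weights,

$$
w_-^0=\frac{\Phi(\Omega_0+\delta)^2}{\nu_-(\Omega_0+2\delta)},\qquad
w_+^0=\frac{\Phi\,\delta^2}{\nu_+(\Omega_0+2\delta)} .
\tag{15}
$$

Let $w_\pm=(\pi D)^{-1}\int_{0^+}^\infty\mathrm{Re}\,\sigma_\pm\,d\omega$ be the true absorbed weights. Then

$$
w_\pm^0\le w_\pm\le w_\pm^0+(f_0-f).
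\tag{16}
$$

The argument is that of Chebyshev, Markov and Stieltjes [15]. Both $p$ and $p_0$ obey Eqs. (5)–(8), so they give the same integral to every quartic. Choose the quartic $h$ with

$$
h(-\nu_+)=1,\qquad h(0)=h(\nu_-)=0,\qquad h'(-\nu_+)=h'(\nu_-)=0 .
$$

By Rolle's theorem the remaining zero of $h'$ lies in $(0,\nu_-)$. Thus $-\nu_+$ and $\nu_-$ are maxima, with $h\le1$ for $\nu<0$ and $h\le0$ for $\nu\ge0$. This gives $w_+\ge\int h\,dp=w_+^0$. The mirror argument gives $w_-\ge w_-^0$, and the upper bounds follow from $f+w_++w_-=1$.

The single static number $f_0-f$ controls the whole error of the undamped CLDH formula. Put $q(\nu)=(1-\nu/\nu_-)(1+\nu/\nu_+)$. Integrating $q^2$ against $p$ and $p_0$ gives $\int_{\nu\ne0}q^2dp=f_0-f$. The function

$$
\frac1{z-\nu}\left[1-\frac{\nu\,q(\nu)^2}{z\,q(z)^2}\right]
$$

is also a quartic in $\nu$, and $\nu q^2$ vanishes on the support of $p_0$. Therefore

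$$
G-G_0=\frac1{z\,q(z)^2}\int\frac{\nu\,q(\nu)^2}{z-\nu}\,dp ,
$$

where $G_0$ is the transform of $p_0$. Since $|\nu/(z-\nu)|\le|z|/\mathrm{Im}\,z$,

$$
\big|\sigma_-(z)-\sigma_-(z)|_{\Lambda=0}\big|\le\frac{D\,(f_0-f)}{|q(z)|^2\,\mathrm{Im}\,z}.
\tag{17}
$$

Here $\mathrm{Im}\,z$ plays the role of the spectral resolution.

This error is small for weak commensurate pinning. The variance of $p$ is $s=f\omega_c^2+\chi$, where $\chi=\int_{\nu\ne0}(\nu-\omega_c)^2dp$ is the static susceptibility of $Q$. As $f_0\le s/\omega_c^2$, we have $0\le f_0-f\le\chi/\omega_c^2$. In a finite sample at $T=0$ with a nondegenerate unpinned ground state, $\chi$ is of second order in $V$. If the pins match the density modulation, so that $s$ is of first order, then $f/f_0\to1$.

We turn to the polarization of the absorption. Equation (16) already shows that $w_+>0$. A stronger statement, free of microscopic parameters, holds for the resistivities $\rho_\pm=1/\sigma_\pm$. Define the dichroism of the dissipation and a frequency fixed by the penetration depth,

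$$
r(\omega)=\frac D\pi\,\mathrm{Re}\,[\rho_-(\omega)-\rho_+(\omega)],\qquad
\omega_p=\frac{\omega_c}{\lambda^2/\lambda_L^2-1}.
$$

Let $r_{\rm rev}=\max(-r,0)$ be the part in which the inactive mode dissipates more. For every pinned superconductor described by Eq. (2), and every $0<W<3\omega_p$,

$$
\boxed{\;\int_W^\infty\omega\,r_{\rm rev}(\omega)\,d\omega\;\ge\;\frac{\omega_cW^2}{4}\Big(3-\frac W{\omega_p}\Big).\;}
\tag{18}
$$

The reversed dichroism must therefore extend at least to $3\omega_p$. Its strength above $2\omega_p$ is at least $\omega_c\omega_p^2$.

To prove this, write $sG_1=\int d\mu(\nu)/(z-\nu)$ in Eq. (11). The measure $\mu$ is positive, and $r(\omega)=\mu(\omega)-\mu(-\omega)$ in terms of its density, with any delta functions included. We showed above that $\int\nu\,d\mu=0$. At $z=iy$, Eq. (11) reads

$$
\frac1{G(iy)}=iy\Big[1+\int\frac{d\mu}{\nu^2+y^2}\Big]-\omega_c+\int\frac{\nu\,d\mu}{\nu^2+y^2}.
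$$

As $y\to0$ the left side behaves as $iy/f$. Monotone convergence gives $\int d\mu/\nu^2=1/f-1$, and dominated convergence then gives $\int d\mu/\nu=\omega_c$. Hence

$$
\int_0^\infty\frac{r}{\omega}\,d\omega=\omega_c,\qquad
\int_0^\infty\omega\,r\,d\omega=0,\qquad
\int_0^\infty\frac{|r|}{\omega^2}\,d\omega\le\frac{\omega_c}{\omega_p}.
\tag{19}
$$

Now put $x=W/2$ and $k(\omega)=3x^2\omega-\omega^3$. The factorizations

$$
2x^3-k=(\omega-x)^2(\omega+2x),\qquad 2x^3+k=(2x-\omega)(\omega+x)^2
$$

show that $k\le2x^3$ for all $\omega>0$ and that $-k\le2x^3$ for $\omega\le W$. For $\omega>W$ we use $-k\le\omega^3$. With Eq. (19),

$$
3x^2\omega_c=\int_0^\infty\frac{k\,r}{\omega^2}\,d\omega\le\frac{2x^3\omega_c}{\omega_p}+\int_W^\infty\omega\,r_{\rm rev}\,d\omega ,
$$

which is Eq. (18).

Neither the range $3\omega_p$ nor the strength $\omega_c\omega_p^2$ can be improved using Eqs. (5)–(8). For $\Lambda=0$ the measure $\mu$ has two lines, at $\nu_1$ and $-\nu_2$, with $\nu_2-\nu_1=\bar\Omega$ and $\nu_1\nu_2=(1-\Phi)\alpha^2$. Any $0<\nu_1<\nu_2$ can be obtained in this way, and Eq. (14) gives

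$$
\frac1{\omega_p}=\frac1{\nu_2-\nu_1}+\frac{\nu_2-\nu_1}{\nu_1\nu_2}.
$$

For $\nu_2=2\nu_1$ the only reversed line is at exactly $3\omega_p$. In general Eq. (19) gives that line the strength $\omega_c/(\nu_1^{-2}-\nu_2^{-2})$, which tends to $\omega_c\omega_p^2$ as $\nu_2\to\infty$.

Non-chiral dissipation cancels from $r$, so an impurity or pair-breaking background cannot supply the weight demanded by Eq. (18). The proof also works with $\omega_p$ replaced by $\omega_c/\int_0^\infty|r|\,\omega^{-2}d\omega$, which is at least as large and is independent of such a background. The result thus keeps its content in the dirty limit.

These results test the theories in use. For one band, the kinetic theory with a pinning spring [7,11] adds a non-chiral resistivity to $1/\sigma^v_\pm$, where

$$
\sigma^v_\pm=\frac{iD}{\omega_c}\Big[\frac{\omega_0}{\omega\pm\omega_0+i/\tau}+\frac{\omega_\kappa}{\omega}\Big].
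$$

Here $\omega_0$ is the core level spacing and $\omega_\kappa>0$ is proportional to the spring constant. One finds

$$
\mathrm{Re}\,\frac1{\sigma^v_\pm}=\frac{\omega_c}{D}\,
\frac{\omega_0\,\omega^2/\tau}{[(\omega_0+\omega_\kappa)\omega\pm\omega_\kappa\omega_0]^2+\omega_\kappa^2/\tau^2},
\tag{20}
$$

so $r>0$ at every frequency. The required reversal is absent. It must come from excitations that this low-frequency theory omits, which may lie above its intended range.

Equation (1) with constant damping errs in the same direction. It follows from Eq. (12) with $R=z+\bar\Omega$ and $\alpha^2\to\alpha^2-iz/\tau_v$. The part of the last term of Eq. (12) that is odd in $\bar\Omega$ then falls off as $z^{-2}$, and its coefficient gives

$$
\int_0^\infty\omega\,r\,d\omega=\Phi(1-\Phi)\,\bar\Omega/\tau_v^2
$$

instead of zero. That formula has too little dissipation in the inactive mode. Equation (10) admits damping without this defect.

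For a rough comparison with experiment we take the fit of Ref. [3] at 12 T, namely $\alpha=50\ \mathrm{cm^{-1}}$, $\Omega_0=60\ \mathrm{cm^{-1}}$ and $m=3.1\,m_e$. It gives $\omega_c\approx3.6\ \mathrm{cm^{-1}}$ and $f_0\approx0.87$. With $f\approx f_0$ we get $\omega_p\approx24\ \mathrm{cm^{-1}}$, close to the measured pinning resonance [12]. Equation (18) then calls for reversed dichroism above about $48\ \mathrm{cm^{-1}}$, reaching at least about $72\ \mathrm{cm^{-1}}$. A weak inactive-mode resonance is observed near $65\ \mathrm{cm^{-1}}$ [3,6].

This comparison is only illustrative, because the bands of YBa$_2$Cu$_3$O$_7$ are not parabolic. The electron and hole bands studied in Ref. [11] likewise fall outside Eq. (2). We have not computed $\Lambda$ for a material, and we do not claim that every admissible $\Lambda$ arises from a Hamiltonian. Also, $s$ and $t$ include all the disorder in a sample, so Eqs. (14)–(17) are most informative for clean samples with smooth pins.

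In conclusion, the conductivity of a pinned superconductor with a parabolic band has the form of Eq. (10) at any purity, field and temperature. The undamped CLDH formula is the extreme member of this family. Its factor $1-\Phi$ and its parameters follow from the Hamiltonian, and its error is bounded by the deficit in superfluid weight. Absorption in the cyclotron inactive mode is unavoidable, and the penetration depth and cyclotron frequency alone set lower bounds on the strength and the frequency range of the reversed dichroism.

&nbsp;

[1] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[2] J. Bardeen and M. J. Stephen, Phys. Rev. **140**, A1197 (1965); J. I. Gittleman and B. Rosenblum, Phys. Rev. Lett. **16**, 734 (1966); M. W. Coffey and J. R. Clem, Phys. Rev. Lett. **67**, 386 (1991).

[3] E.-J. Choi, H.-T. S. Lihn, H. D. Drew, and T. C. Hsu, Phys. Rev. B **49**, 13271 (1994); arXiv:cond-mat/9310026.

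[4] T. C. Hsu, Physica C **213**, 305 (1993).

[5] B. Jankó and J. D. Shore, Phys. Rev. B **46**, 9270 (1992); Y.-D. Zhu, F.-C. Zhang, and H. D. Drew, Phys. Rev. B **47**, 586 (1993).

[6] H.-T. S. Lihn and H. D. Drew, Phys. Rev. B **56**, 5559 (1997).

[7] N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett. **81**, 3952 (1998); **87**, 017003 (2001).

[8] A. A. Koulakov and A. I. Larkin, arXiv:cond-mat/9802002.

[9] W. A. Atkinson and A. H. MacDonald, arXiv:cond-mat/9809298.

[10] R. Tesař, M. Šindler, C. Kadlec, P. Lipavský, L. Skrbek, and J. Koláček, Sci. Rep. **11**, 21708 (2021).

[11] T. Rõõm, A. Glezer Moshe, R. Nagarajan, U. Nagel, H. T. Yi, S. Oh, and G. Blumberg, arXiv:2606.03637, Eqs. (4)–(8).

[12] H.-T. S. Lihn, S. Wu, S. Kaplan, H. D. Drew, Q. Li, and D. B. Fenner, arXiv:cond-mat/9510045.

[13] H. D. Drew and P. Coleman, Phys. Rev. Lett. **78**, 1572 (1997); E. Lange and G. Kotliar, Phys. Rev. Lett. **82**, 1317 (1999); Y. Zhang and H. Huang, arXiv:2604.08043.

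[14] H. Mori, Prog. Theor. Phys. **34**, 399 (1965); W. Götze and P. Wölfle, Phys. Rev. B **6**, 1226 (1972). For the Hall response see E. Lange, arXiv:cond-mat/9606176. For moment methods in magnetic dichroism see C. H. Henry, S. E. Schnatterly, and C. P. Slichter, Phys. Rev. **137**, A583 (1965).

[15] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, Edinburgh, 1965), Chaps. 2 and 3.

[16] J. J. Hopfield, Phys. Rev. B **2**, 973 (1970).

[17] D. J. Scalapino, S. R. White, and S. Zhang, Phys. Rev. B **47**, 7995 (1993).

[18] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998).

[19] A. M. Campbell, J. Phys. C **2**, 1492 (1969).
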